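\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\bsh}{{\boldsymbol{h}}}
\newcommand{\bsx}{{\boldsymbol{x}}}
\newcommand{\bsy}{{\boldsymbol{y}}}
\newcommand{\bsz}{{\boldsymbol{z}}}
\newcommand{\bsnu}{{\boldsymbol{\nu}}}
\newcommand{\bsxi}{{\boldsymbol{\xi}}}
\newcommand{\bsgamma}{{\boldsymbol{\gamma}}}
\newcommand{\bsGamma}{{\boldsymbol{\Gamma}}}
\newcommand{\bszero}{{\boldsymbol{0}}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\setu}{{\mathfrak{u}}}
\newcommand{\setv}{{\mathfrak{v}}}
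\newcommand{\setw}{{\mathfrak{w}}}

\begin{document}

\title{Component-by-component Construction of Lattice Algorithms\\
with POD and SPOD Weights\\ at a Cost Linear in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cools, Kuo, Nuyens and Sloan showed that an $n$-point lattice for $L_2$
approximation in a $d$-dimensional weighted Korobov space can be built
component by component (CBC) in $\calO(d\,n\log(n)+d^2\log(d)\,n)$
operations for POD weights, and in $\calO(d\,n\log(n)+d^3\sigma^2 n)$
operations for SPOD weights of degree $\sigma$. We give a deterministic CBC
construction whose cost is \emph{linear} in $d$. It needs
$\calO(d\,n\log(n))$ operations for POD weights, as for product weights, and
$\calO(d\,n\log(n)\log\log(n))$ operations for SPOD weights of any fixed
degree. No decay of the weights is assumed, $n$ need not be prime, and the
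resulting vector satisfies a bound stronger than the one known for the
original algorithm. We also show that the original algorithm itself can be
run in $\calO(d\,n\log(n)+d^2n)$ and
$\calO(d\,n\log(n)+d^2\sigma^2\log(d\sigma)\,n)$ operations, respectively.
The linear cost extends to lattice rules for integration.
\\[2mm]
\textbf{AMS Subject Classification: }41A10, 65D30, 65D32, 65T40, 65Y20.
\end{abstract}

\section{Introduction}

Cools, Kuo, Nuyens and Sloan \cite{CKNS20} proved that a
component-by-component (CBC) search produces good lattices for $L_2$
approximation under general weights. In the sequel \cite{CKNS21} they made
the search computable for \emph{POD weights} and \emph{SPOD weights}, at a
cost which is nearly quadratic in the dimension $d$ for the former and cubic
for the latter. Here we bring both costs down to linear in $d$, with no loss
in the guaranteed error bound.

These weights matter because they give the best known dimension-independent
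error bounds for lattice-based kernel interpolation of parametric PDEs
\cite{KKKNS22}. Their computational cost is one reason why product weights,
with weaker guarantees, have been proposed in their place \cite{KKS23}.

The rest of this introduction recalls the weights and the known costs, and
explains the method. Section~\ref{sec:form} fixes the setting and quotes the
results we need. Section~\ref{sec:bound} sharpens the CBC error analysis.
Section~\ref{sec:new} rewrites the search criterion, and
Sections~\ref{sec:POD} and~\ref{sec:SPOD} use this to accelerate the search
for POD and SPOD weights. Sections~\ref{sec:trunc} and~\ref{sec:guard}
develop the construction with linear cost, and Section~\ref{sec:int} adapts
it to integration. The main theorem, Theorem~\ref{thm:cost}, is stated in
Section~\ref{sec:conc}.

\subsection{Special forms of weights}

A weighted space attaches a number $\gamma_\setu\ge0$ to each set
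$\setu\subseteq\{1:d\}:=\{1,\ldots,d\}$ of variables, with
$\gamma_\emptyset=1$. We are concerned with the following families.
\begin{itemize}
\item \emph{Product weights} \cite{SW01}:
 $\gamma_\setu=\prod_{j\in\setu}\gamma_j$.
\item \emph{Product and order dependent (POD) weights} \cite{KSS12}:
 $\gamma_\setu=\Gamma_{|\setu|}\prod_{j\in\setu}\gamma_j$. Taking all
 $\gamma_j=1$ gives \emph{order dependent weights} \cite{DSWW06}.
\item \emph{Smoothness-driven POD (SPOD) weights} of degree $\sigma$
 \cite{DKLNS14}:
\begin{equation}\label{eq:spod}
 \gamma_\setu=\sum_{\bsnu\in\{1:\sigma\}^{\setu}}\Gamma_{|\bsnu|}
 \prod_{j\in\setu}\gamma_{j,\nu_j},\qquad |\bsnu|:=\sum_{j}\nu_j .
\end{equation}
\end{itemize}
POD weights are the case $\sigma=1$ of \eqref{eq:spod}. Throughout,
$\Gamma_0=1$, and the remaining $\Gamma_\ell$ and the $\gamma_{j,\nu}$ are
arbitrary nonnegative numbers.

\subsection{Known constructions}

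With product weights, the fast CBC algorithm of Nuyens and Cools
\cite{NC06a,NC06b} builds an $n$-point lattice rule for integration in
$\calO(d\,n\log(n))$ operations. POD weights add a term $\calO(d^2n)$
\cite{KSS11}, and SPOD weights add $\calO(d^2\sigma^2n)$ \cite{KKS20}. The
reduced CBC construction of Ebert, Kritzer and Nuyens \cite{EKN19} lowers the
cost for POD weights by shrinking the search sets. This introduces growing
factors into the error bound, which the decay of the weights must absorb.

For approximation, the main theorem of \cite{CKNS21} gives the costs
\begin{align*}
 &\calO\big(d\,n\log(n)+d^2\log(d)\,n\big)&&\text{for POD weights},\\
 &\calO\big(d\,n\log(n)+d^3\sigma^2\,n\big)&&\text{for SPOD weights}.
\end{align*}
Kuo, Mo and Nuyens \cite{KMN} extended the error analysis to composite $n$,
using the same implementations. To our knowledge these costs have not been
improved; they are the ones listed in \cite[Table~1]{KKS23}. Other recent
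work raises the convergence rate by sampling on several lattices or several
shifts, see for instance \cite{CG26,DD26}. We keep to a single lattice.

\subsection{Construction at linear cost}

Our construction has three ingredients.

The first is a cheaper way to evaluate the search criterion. We apply the
transpose of polynomial multiplication directly to the sequence
$\{\Gamma_\ell\}$. For POD weights this replaces the Hankel products of
\cite{CKNS21} by a two-term recursion. For SPOD weights we combine it with
recursive halving of the set of coordinates. Both devices come from computer
algebra \cite{BLS03,vdH02}.

The second is to delete from the criterion all orders above a multiple of
$\log(n)$. Truncation of the order is familiar from finite order weights and
effective dimension \cite{DSWW06,Owen}, where it is usually justified by
properties of the weights. We need no such property, because the error bound
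we aim for is itself large whenever high orders carry weight. This alone
gives linear cost and the best convergence rate. It does not give the whole
family of bounds in \cite{CKNS20,KMN}.

The third ingredient recovers the whole family. We show that all deleted
orders together are dominated by $\sigma$ elementary symmetric polynomials of
a single logarithmic degree. We keep these small during the search by
excluding at most two thirds of the candidates in each step. The domination
inequality is a relative of Efron's monotonicity theorem \cite{Efr65}. The
exclusion rule is a pessimistic estimator in the sense of Raghavan
\cite{Rag88}, and the use of Markov's inequality to meet several criteria in
one CBC search appears in work of Dick \cite{Dic12}.

\section{Problem formulation and review of known results}\label{sec:form}

\subsection{Function space and lattice algorithms}

Fix $\alpha>1$. For $\bsh\in\bbZ^d$ let $\supp(\bsh):=\{j:h_j\neq0\}$ and
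\[
 \rho(\bsh):=\gamma_{\supp(\bsh)}\prod_{j\in\supp(\bsh)}|h_j|^{-\alpha}.
\]
The weighted Korobov space consists of the one-periodic functions with finite
norm $\|f\|^2=\sum_\bsh|\hat f_\bsh|^2/\rho(\bsh)$, where $\hat f_\bsh$ must
vanish if $\rho(\bsh)=0$. For $n\ge2$ write $\bbZ_n:=\{0,\ldots,n-1\}$ and
$\bbU_n:=\{z\in\bbZ_n:\gcd(z,n)=1\}$, so that $|\bbU_n|=\varphi(n)$. A
generating vector $\bsz\in\bbU_n^d$ defines the lattice points $k\bsz/n$
modulo~$1$, $k\in\bbZ_n$.

The lattice algorithm with parameter $M>0$ keeps the frequencies with
$\rho(\bsh)\ge1/M$ and estimates their Fourier coefficients by averaging over
the lattice points. By \cite{CKNS20,KMN}, its worst case $L_2$ error
satisfies
\begin{equation}\label{eq:wce}
 e_{n,d,M}(\bsz)\le\Big(\frac1M+M\,S_d(\bsz)\Big)^{1/2},\qquad
 S_d(\bsz):=\sum_{\substack{\bsh\ne\bsh'\\ \bsh\cdot\bsz\,\equiv_n\,\bsh'\cdot\bsz}}
 \rho(\bsh)\,\rho(\bsh'),
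\end{equation}
where $\equiv_n$ is congruence modulo $n$. The best $M$ gives
$\sqrt2\,S_d(\bsz)^{1/4}$. The kernel interpolant at the same points is at
least as accurate \cite{KKKNS22}.

\subsection{The search criterion}

Let $\calP_s$ be the set of pairs $(\bsh,\bsh')$ with $h_s\neq h_s'$ and
$h_j=h_j'$ for all $j>s$. Sorting the pairs in \eqref{eq:wce} by the last
coordinate in which they differ gives the decomposition of \cite{CKNS20}:
\begin{equation}\label{eq:T}
 S_d(\bsz)=\sum_{s=1}^dT_{d,s}(z_1,\ldots,z_s),\qquad
 T_{d,s}(z_1,\ldots,z_s):=
 \sum_{\substack{(\bsh,\bsh')\in\calP_s\\ \sum_{j\le s}(h_j'-h_j)z_j\,\equiv_n\,0}}
 \rho(\bsh)\,\rho(\bsh').
\end{equation}

\begin{algorithm}[\cite{CKNS20,KMN}]\label{alg:cbc}
For $s=1,\ldots,d$ in turn, let $z_s$ be a minimizer of
$T_{d,s}(z_1,\ldots,z_{s-1},\cdot\,)$ over $\bbU_n$.
\end{algorithm}

For $\lambda\in(1/\alpha,1]$ put
\[
 Z_\lambda:=\sum_{\bsh\in\bbZ^d}\rho(\bsh)^\lambda
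 =\sum_{\setu\subseteq\{1:d\}}\gamma_\setu^\lambda\,[2\zeta(\alpha\lambda)]^{|\setu|},
 \qquad
 Z_\lambda':=\sum_{\setu\subseteq\{1:d\}}|\setu|\,\gamma_\setu^\lambda\,
 [2\zeta(\alpha\lambda)]^{|\setu|}.
\]
The output of Algorithm~\ref{alg:cbc} is known to satisfy, for all such
$\lambda$,
\begin{align}
 S_d(\bsz)^\lambda&\le\frac{\tau}{n}\,Z_\lambda Z_\lambda',&
 \tau&:=2^{2\alpha\lambda+1}+2.5,&&\text{for prime $n$ \cite{CKNS20}},
 \label{eq:old1}\\
 S_d(\bsz)^\lambda&\le\frac{\kappa}{\varphi(n)}\,Z_\lambda Z_\lambda',&
 \kappa&:=2^{2\alpha\lambda+1}+1,&&\text{for all $n$ \cite{KMN}}.
 \label{eq:old2}
\end{align}
As $\lambda\to1/\alpha$, the resulting rate for $e_{n,d,M}$ approaches
$n^{-\alpha/4}$, which no single rank-$1$ lattice can beat \cite{BKUV17}.

Define
\[
 \omega(x):=\sum_{h\neq0}\frac{e^{2\pi\ri hx}}{|h|^\alpha},\qquad
 \omega_j(k):=\omega(kz_j/n).
\]
The function $\omega$ is real and even, and
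$|\omega(x)|\le\omega(0)=2\zeta(\alpha)$.

\begin{lemma}[{\cite[Lemma 3.1]{CKNS21}}]\label{lem:VW}
For $\setw\subseteq\{s:d\}$ let
$\Lambda_\setw(k):=\sum_{\setu\subseteq\{1:s-1\}}\gamma_{\setu\cup\setw}
\prod_{j\in\setu}\omega_j(k)$, and let
\begin{align*}
 V_s(k)&:=\sum_{\setw\subseteq\{s+1:d\}}[2\zeta(2\alpha)]^{|\setw|}\,
 \Lambda_{\setw\cup\{s\}}(k)^2,\\
 W_s(k)&:=\sum_{\setw\subseteq\{s+1:d\}}[2\zeta(2\alpha)]^{|\setw|}\,
 \Lambda_{\setw\cup\{s\}}(k)\,\Lambda_{\setw}(k).
\end{align*}
Then
\[
 T_{d,s}(z_1,\ldots,z_s)=\frac1n\sum_{k\in\bbZ_n}
 \Big(\big[\omega(kz_s/n)^2-2\zeta(2\alpha)\big]V_s(k)
 +2\,\omega(kz_s/n)\,W_s(k)\Big).
\]
\end{lemma}

\subsection{Cost model}

As in \cite{CKNS21}, we count arithmetic operations and comparisons, and we
regard $\zeta(2\alpha)$ and the values $\omega(r/n)$, $r\in\bbZ_n$, as given.
Inside $\calO(\cdot)$ we read $\log(x)$ as $\max(1,\ln x)$. All implied
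constants are absolute.

For a tabulated one-periodic function $\psi$, multiplying a vector by the
matrix $[\psi(kz/n)]_{z\in\bbU_n,\,k\in\bbZ_n}$ takes $\calO(n\log(n))$
operations \cite{NC06a,NC06b}. This holds for every $n$. Indeed, the columns
with $n/\gcd(k,n)=m$ contribute a correlation on the abelian group $\bbU_m$,
which the FFT evaluates in $\calO(\varphi(m)\log(m))$ operations. The
contributions are then added in one sweep through the divisors of $n$ for
each prime factor of $n$, and a sweep costs at most
$\sum_{m\mid n}\varphi(m)=n$ additions.

So once $V_s$ and $W_s$ are known, $T_{d,s}$ is available for all candidates
$z_s$ after $\calO(n\log(n))$ further operations.

\section{A sharper bound on the search criterion}\label{sec:bound}

We will have to minimize over only part of $\bbU_n$, which costs a constant
factor. To make room for it we first improve \eqref{eq:old1} and
\eqref{eq:old2}. The weights are general in this section.

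\begin{lemma}\label{lem:A}
Let $\beta>1$, $f(h):=|h|^{-\beta}$ for $h\neq0$, $f(0):=0$, and
$A(\ell):=\sum_{h\in\bbZ}f(h)f(h+\ell)$. For every integer $g\ge1$,
\[
 g\sum_{g\mid\ell}f(\ell)\le\sum_{\ell}f(\ell),\qquad
 g\sum_{\ell\ne0,\ g\mid\ell}A(\ell)\le2\sum_{\ell\neq0}A(\ell).
\]
\end{lemma}

\begin{proof}
The first inequality is $g^{1-\beta}\le1$. For the second, we show that the
even function $A$ is nonincreasing on $\ell\ge2$. For $\ell\ge1$,
\[
 A(\ell)=2\sum_{h\ge1}f(h)f(h+\ell)+A_0(\ell),\qquad
 A_0(\ell):=\sum_{h=1}^{\ell-1}[h(\ell-h)]^{-\beta},
\]
and the first sum decreases in $\ell$. Fix $\ell\ge2$. Put
$x_h:=1/[h(\ell-h)]$ for $1\le h\le\ell-1$ and $x_h':=1/[h(\ell+1-h)]$ for
$1\le h\le\ell$. The smallest $x_h'$ is $\mu:=x_m'$, where
$m=\lceil\ell/2\rceil$. Match $x_h$ with $x_h'$ for $h<m$, and with
$x_{h+1}'$ for $h\ge m$. Each matched pair satisfies $x\ge x'\ge\mu$, hence
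$x^\beta-x'^\beta\ge\mu^{\beta-1}(x-x')$. Only $x_m'$ is unmatched. With
$H_\ell:=\sum_{h=1}^\ell1/h$ we obtain
\[
 A_0(\ell)-A_0(\ell+1)\ge\mu^{\beta-1}\Big(\sum_hx_h-\sum_hx_h'\Big)
 =\mu^{\beta-1}\Big(\frac{2H_{\ell-1}}{\ell}-\frac{2H_\ell}{\ell+1}\Big)
 =2\mu^{\beta-1}\frac{H_{\ell-1}-1}{\ell(\ell+1)}\ge0 .
\]
Consequently $(g-1)A(ig)\le\sum_{\ell=(i-1)g+2}^{ig}A(\ell)$ for $g\ge2$ and
$i\ge1$. Now sum over $i$ and use $g\le2(g-1)$. The case $g=1$ is trivial.
\end{proof}

\begin{theorem}\label{thm:avg}
Let $\eta\in(0,1]$. Suppose that each $z_s$ minimizes
$T_{d,s}(z_1,\ldots,z_{s-1},\cdot\,)$ over a subset of $\bbU_n$ with at least
$\eta\,\varphi(n)$ elements, which may depend on $z_1,\ldots,z_{s-1}$. Then
\begin{equation}\label{eq:new}
 S_d(\bsz)^\lambda\le\frac{c}{\varphi(n)}\,Z_\lambda(Z_\lambda-1)
\end{equation}
holds with $c=2/\eta$ for all $\lambda\in(1/\alpha,1]$. In particular,
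Algorithm~\ref{alg:cbc} achieves $c=2$.
\end{theorem}

\begin{proof}
Fix $z_1,\ldots,z_{s-1}$. Since $(\sum a_i)^\lambda\le\sum a_i^\lambda$ for
$a_i\ge0$,
\[
 \sum_{z_s\in\bbU_n}T_{d,s}(z_1,\ldots,z_s)^\lambda
 \le\sum_{(\bsh,\bsh')\in\calP_s}\rho(\bsh)^\lambda\rho(\bsh')^\lambda\,
 N(\bsh,\bsh'),
\]
where $N(\bsh,\bsh')$ counts the $z_s\in\bbU_n$ with $r+\ell z_s\equiv_n0$,
for $r:=\sum_{j<s}(h_j'-h_j)z_j$ and $\ell:=h_s'-h_s$. As in \cite{KMN}, put
$g:=\gcd(r,n)$. A solution in $\bbU_n$ forces $\gcd(\ell,n)=g$, and then
there are at most $g$ solutions. Thus $N\le g$ if $g\mid\ell$, and $N=0$
otherwise.

Divide $\calP_s$ into groups by fixing $h_j,h_j'$ for all $j\neq s$ and
fixing which of $h_s,h_s'$ is zero, if either. Within a group, $g$ and both
supports are constant. So $\rho(\bsh)^\lambda\rho(\bsh')^\lambda$ is a
constant multiple of $f(h_s')$, of $f(h_s)$, or of $f(h_s)f(h_s')$, with $f$
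as in Lemma~\ref{lem:A} for $\beta=\alpha\lambda$. By that lemma, the sum
over the group does not decrease if $N$ is replaced by $1$ in the first two
cases and by $2$ in the third. In the first two cases at least one of
$\bsh,\bsh'$ is nonzero, and in the third both are. Therefore
\[
 \sum_{z_s\in\bbU_n}T_{d,s}(z_1,\ldots,z_s)^\lambda\le\Theta_s:=
 \sum_{(\bsh,\bsh')\in\calP_s}\rho(\bsh)^\lambda\rho(\bsh')^\lambda\,
 \big(\mathbf 1_{\bsh\neq\bszero}+\mathbf 1_{\bsh'\neq\bszero}\big).
\]
The chosen $z_s$ thus has $T_{d,s}^\lambda\le\Theta_s/(\eta\,\varphi(n))$.
The sets $\calP_s$ are disjoint and $\rho(\bszero)=1$, so
$\sum_s\Theta_s\le2Z_\lambda(Z_\lambda-1)$. Finally
$S_d^\lambda\le\sum_sT_{d,s}^\lambda$ by \eqref{eq:T}.
\end{proof}

Any bound \eqref{eq:new} with $c\le9$ implies both earlier bounds, even with
$Z_\lambda'$ replaced by the smaller number $Z_\lambda-1$. For
\eqref{eq:old2} this is because $\kappa>9$. For \eqref{eq:old1} we have
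$\tau>10.5$, so $9/(n-1)<\tau/n$ when $n\ge7$. When $n\le5$, every $\bsz$
satisfies
$S_d(\bsz)^\lambda\le Z_\lambda^2-1\le2Z_\lambda(Z_\lambda-1)$, and
$2<\tau/n$. In \cite{CKNS20} the factor $|\setu|$ in $Z_\lambda'$ was removed
only under an additional decay condition on the weights.

\section{New formulation of the search criterion}\label{sec:new}

From now on the weights have the form \eqref{eq:spod}. In
Sections~\ref{sec:new}--\ref{sec:SPOD} we assume that
\begin{equation}\label{eq:D}
 \Gamma_\ell=0\quad\text{for all }\ell>D,\qquad
 \text{where }\sigma\le D\le d\sigma .
\end{equation}
The choice $D=d\sigma$ is always possible, since later terms do not enter
\eqref{eq:spod}.

For a polynomial $p(t)=\sum_ip_it^i$ and a sequence $\bsy=(y_m)_{m\ge0}$,
define the sequence $p\star\bsy$ by $(p\star\bsy)_m:=\sum_ip_i\,y_{m+i}$.
Likewise, for a polynomial $p(t,t')$ and an array $Y$, put
$(p\star Y)_{m,m'}:=\sum_{i,i'}p_{i,i'}Y_{m+i,m'+i'}$. This operation is
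bilinear, and in both settings
$(p\tilde p)\star Y=p\star(\tilde p\star Y)$. Moreover
\[
 \big(p(t)\,\tilde p(t')\big)\star(\bsy\otimes\tilde\bsy)
 =(p\star\bsy)\otimes(\tilde p\star\tilde\bsy).
\]
After reversal of the coefficients of $p$, the operation is an ordinary
convolution. If all degrees and indices involved are at most $L$, the FFT
performs it in $\calO(L\log(L))$ operations in one variable and in
$\calO(L^2\log(L))$ operations in two.

Let $\bsGamma:=(\Gamma_\ell)_{\ell\ge0}$ and
$g_j(t):=\sum_{\nu=1}^\sigma\gamma_{j,\nu}t^\nu$. For $k\in\bbZ_n$ and
$0\le a\le b\le d$ define
\begin{align*}
 P_{a,b}(t)&:=\prod_{j=a+1}^b\big(1+\omega_j(k)\,g_j(t)\big),&
 \bsy_a&:=P_{0,a}\star\bsGamma,\\
 G_{a,b}(t,t')&:=\prod_{j=a+1}^b\big(1+2\zeta(2\alpha)\,g_j(t)\,g_j(t')\big),&
 Y_{a,b}&:=G_{b,d}\star(\bsy_a\otimes\bsy_a).
\end{align*}
We suppress the dependence of $P_{a,b}$, $\bsy_a$ and $Y_{a,b}$ on $k$. The
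polynomials $G_{a,b}$ depend on neither $k$ nor $\bsz$. The array $Y_{a,b}$
involves only $z_1,\ldots,z_a$. By \eqref{eq:D}, the entries $y_{a,m}$ of
$\bsy_a$ vanish for $m>D$.

\begin{lemma}\label{lem:Y}
The quantities in Lemma~\ref{lem:VW} are
\begin{equation}\label{eq:leaf}
 V_s(k)=\sum_{\nu,\nu'=1}^\sigma\gamma_{s,\nu}\gamma_{s,\nu'}\,[Y_{s-1,s}]_{\nu,\nu'},
 \qquad
 W_s(k)=\sum_{\nu=1}^\sigma\gamma_{s,\nu}\,[Y_{s-1,s}]_{\nu,0}.
\end{equation}
Furthermore, for $a\le c\le b$,
\begin{equation}\label{eq:split}
 \bsy_b=P_{a,b}\star\bsy_a,\qquad
 Y_{a,c}=G_{c,b}\star Y_{a,b},\qquad
 Y_{c,b}=\big(P_{a,c}(t)P_{a,c}(t')\big)\star Y_{a,b}.
\end{equation}
\end{lemma}

\begin{proof}
Definition \eqref{eq:spod} says that
$\gamma_\setu=\big((\prod_{j\in\setu}g_j)\star\bsGamma\big)_0$. Expanding
$P_{0,s-1}$ therefore gives
$\Lambda_\setw(k)=\big((\prod_{j\in\setw}g_j)\star\bsy_{s-1}\big)_0$. We
insert this into the definition of $W_s(k)$ and use
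\[
 \sum_{\setw\subseteq\{s+1:d\}}[2\zeta(2\alpha)]^{|\setw|}
 \prod_{j\in\setw}g_j(t)g_j(t')=G_{s,d}(t,t').
\]
The result is $W_s(k)=(g_s(t)\star Y_{s-1,s})_{0,0}$. In the same way
$V_s(k)=\big((g_s(t)g_s(t'))\star Y_{s-1,s}\big)_{0,0}$, which proves
\eqref{eq:leaf}. The identities \eqref{eq:split} follow from
$P_{0,c}=P_{0,a}P_{a,c}$ and $G_{c,d}=G_{c,b}G_{b,d}$.
\end{proof}

\section{Product and order dependent (POD) weights}\label{sec:POD}

\begin{lemma}\label{lem:POD}
For POD weights satisfying \eqref{eq:D}, Algorithm~\ref{alg:cbc} can be
carried out with $\calO(d\,n\log(n)+d\,D\,n)$ operations and
$\calO((d+n)D)$ storage.
\end{lemma}

\begin{proof}
Here $g_j(t)=\gamma_jt$, so $G_{s,d}=\sum_mC_{s,m}(tt')^m$. The coefficients
satisfy $C_{d,m}=\mathbf 1_{m=0}$ and
\[
 C_{s-1,m}=C_{s,m}+2\zeta(2\alpha)\,\gamma_s^2\,C_{s,m-1},\qquad C_{s,-1}:=0.
\]
We tabulate them for $m\le D$ in $\calO(dD)$ operations. By
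Lemma~\ref{lem:Y},
\begin{gather*}
 V_s(k)=\gamma_s^2\sum_{m=0}^{D}C_{s,m}\,y_{s-1,m+1}^2,\qquad
 W_s(k)=\gamma_s\sum_{m=0}^{D}C_{s,m}\,y_{s-1,m+1}\,y_{s-1,m},\\
 y_{s,m}=y_{s-1,m}+\gamma_s\,\omega_s(k)\,y_{s-1,m+1},\qquad y_{0,m}=\Gamma_m .
\end{gather*}
For each $s$ and $k$ these formulas take $\calO(D)$ operations, and $\bsy_s$
may overwrite $\bsy_{s-1}$.
\end{proof}

The numbers $y_{s-1,m}$ are the entries of the Hankel products that
\cite{CKNS21} computes afresh in every step. Updating them directly is what
removes the factor $\log(d)$.

\section{Smoothness-driven product and order dependent (SPOD) weights}
\label{sec:SPOD}

For $\sigma\ge2$ the coefficient array of $G_{s,d}$ is not diagonal, and
forming $Y_{s-1,s}$ from $\bsy_{s-1}$ is expensive. We therefore share this
work among a block of consecutive coordinates.

\begin{lemma}\label{lem:SPOD}
Let the weights satisfy \eqref{eq:D} and let $B$ be an integer with
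$1\le B\le D/\sigma$. Then Algorithm~\ref{alg:cbc} can be carried out with
\[
 \calO\Big(d\,n\log(n)+\frac dB\,D^2\log(D)\,n\Big)\text{ operations and }
 \calO\Big((D+B^2\sigma^2)\,n+\frac dB\,D^2\Big)\text{ storage}.
\]
For $B=\lfloor D/\sigma\rfloor$ these bounds are
$\calO(d\,n\log(n)+d\,\sigma D\log(D)\,n)$ and $\calO(D^2n+d\,\sigma D)$.
\end{lemma}

\begin{proof}
Let $\widehat Y_{a,b}$ be the part of $Y_{a,b}$ with both indices at most
$(b-a)\sigma$. We define a recursive procedure on intervals $\{a+1:b\}$. It
receives $\widehat Y_{a,b}$ for all $k$, selects $z_{a+1},\ldots,z_b$ in this
order, and returns $P_{a,b}$ for all $k$.

If $b=a+1$, it obtains $V_b$ and $W_b$ from \eqref{eq:leaf} in
$\calO(\sigma^2n)$ operations, selects $z_b$, and returns
$1+\omega_b(k)g_b(t)$. Otherwise it sets $c:=\lfloor(a+b)/2\rfloor$ and
proceeds as follows.
\begin{enumerate}
\item Form $G_{c,b}$ by a balanced product tree.
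\item Form $\widehat Y_{a,c}$ by \eqref{eq:split} and call the procedure on
 $\{a+1:c\}$. This yields $P_{a,c}$.
\item Form $\widehat Y_{c,b}$ by \eqref{eq:split} and call the procedure on
 $\{c+1:b\}$. This yields $P_{c,b}$.
\item Return $P_{a,c}P_{c,b}$.
\end{enumerate}
In each variable, $G_{c,b}$ has degree at most $(b-c)\sigma$ and $P_{a,c}$
has degree at most $(c-a)\sigma$. Hence steps 2 and 3 read only entries of
$Y_{a,b}$ with indices at most $(b-a)\sigma$, which are available.

Leave aside the $\calO(n\log(n))$ cost of each selection. On an interval of
length $L$, the work outside the two recursive calls is
$\calO(L^2\sigma^2\log(L\sigma)\,n)$. At depth $i$ there are at most $2^i$
intervals, of length at most $\lceil L/2^i\rceil$, so the costs of the levels
are bounded by a geometric series. The entire call thus takes
$\calO(L^2\sigma^2\log(L\sigma)\,n)$ operations. Only the data along one
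branch of the recursion are held at any time, which takes
$\calO(L^2\sigma^2n)$ storage.

Now cut $\{1:d\}$ into $\lceil d/B\rceil$ consecutive blocks of length at
most $B$. For each right endpoint $b$, pre-compute and store the coefficients
of $G_{b,d}$ of degree at most $D$ in each variable. Working backwards with
$G_{a,d}=G_{a,b}G_{b,d}$, this takes $\calO(D^2\log(D))$ operations per
block. Higher coefficients are never needed, since $y_{a,m}=0$ for $m>D$.

On reaching the block $\{a+1:b\}$ we hold $\bsy_a$ for all $k$. For one $k$
at a time we compute $G_{b,d}\star(\bsy_a\otimes\bsy_a)$, in
$\calO(D^2\log(D))$ operations, and retain $\widehat Y_{a,b}$. We then call
the procedure and finish the block with $\bsy_b=P_{a,b}\star\bsy_a$. Since
$B\sigma\le D$, a block costs $\calO(D^2\log(D)\,n)$ operations apart from
the selections. The stated bounds follow.
\end{proof}

With $D=d\sigma$ and $B=d$, the term $d^3\sigma^2n$ of \cite{CKNS21} becomes
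$d^2\sigma^2\log(d\sigma)\,n$, but the storage grows to
$\calO(d^2\sigma^2n)$. If memory is scarce and $\sigma\le d$, the choice
$B=\lceil\sqrt{d/\sigma}\,\rceil$ gives the term
$(d\sigma)^{5/2}\log(d\sigma)\,n$ with
$\calO(d\sigma n+(d\sigma)^{5/2})$ storage.

The proofs of Lemmas~\ref{lem:POD} and~\ref{lem:SPOD} make no use of how
$z_s$ is selected from the computed values of $T_{d,s}$. The same costs
therefore apply to any other selection rule, plus the cost of that rule.

\section{Truncation of the order}\label{sec:trunc}

We return to SPOD weights with an arbitrary sequence $\{\Gamma_\ell\}$. Given
$D\ge\sigma$, split $\gamma_\setu=\gamma_\setu^\flat+\gamma_\setu^\sharp$,
where $\gamma_\setu^\flat$ collects the terms of \eqref{eq:spod} with
$|\bsnu|\le D$. The weights $\gamma_\setu^\flat$ are again SPOD weights, and
they satisfy \eqref{eq:D} with $\min(D,d\sigma)$ in place of $D$. A
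superscript $\flat$ or $\sharp$ on any quantity indicates which weights it is
formed with. Let
\[
 K(\bsx):=\sum_{\bsh\in\bbZ^d}\rho(\bsh)\,e^{2\pi\ri\bsh\cdot\bsx}
 =\sum_{\setu\subseteq\{1:d\}}\gamma_\setu\prod_{j\in\setu}\omega(x_j),
 \qquad
 R(\bsz):=\frac1n\sum_{k\in\bbZ_n}\big|K^\sharp(k\bsz/n)\big|.
\]

\begin{lemma}\label{lem:tail}
Let $m\ge1$ be such that $\gamma_\setu^\sharp=0$ whenever $|\setu|<m$. Then
for all $\bsz$ and all $\lambda\in(1/\alpha,1]$,
\[
 S_d(\bsz)\le S_d^\flat(\bsz)+2K(\bszero)\,R(\bsz),\qquad
 K(\bszero)^\lambda\le Z_\lambda,\qquad
 K^\sharp(\bszero)^\lambda\le2^{-m(1-\lambda)}(Z_\lambda-1).
\]
\end{lemma}

\begin{proof}
We have
$\rho(\bsh)\rho(\bsh')-\rho^\flat(\bsh)\rho^\flat(\bsh')
\le\rho^\sharp(\bsh)\rho(\bsh')+\rho(\bsh)\rho^\sharp(\bsh')$. Summing over
congruent pairs and adding the nonnegative diagonal terms gives
\[
 S_d(\bsz)-S_d^\flat(\bsz)
 \le2\sum_{\bsh\cdot\bsz\,\equiv_n\,\bsh'\cdot\bsz}\rho(\bsh)\rho^\sharp(\bsh')
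 =\frac2n\sum_{k\in\bbZ_n}K(k\bsz/n)\,K^\sharp(k\bsz/n)
 \le2K(\bszero)R(\bsz).
\]
The second claim is $(\sum\rho(\bsh))^\lambda\le\sum\rho(\bsh)^\lambda$. For
the third, $\zeta(\alpha)^\lambda\le\zeta(\alpha\lambda)$ gives
$[2\zeta(\alpha)]^\lambda\le2^{-(1-\lambda)}\,2\zeta(\alpha\lambda)$, and so
\[
 K^\sharp(\bszero)^\lambda
 \le\sum_{|\setu|\ge m}\gamma_\setu^\lambda\,[2\zeta(\alpha)]^{\lambda|\setu|}
 \le2^{-m(1-\lambda)}\sum_{|\setu|\ge m}\gamma_\setu^\lambda\,
 [2\zeta(\alpha\lambda)]^{|\setu|}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:trunc}
Let $m\ge2$ and $D=\sigma(m-1)$, and let $\bsz$ be the output of
Algorithm~\ref{alg:cbc} for the weights $\gamma_\setu^\flat$. Then, for the
original weights, \eqref{eq:new} holds with $c=4$ for every
$\lambda\in(1/\alpha,1]$ with $m(1-\lambda)\ge\log_2(n)$.
\end{theorem}

\begin{proof}
If $|\setu|<m$ then $|\bsnu|\le D$ in \eqref{eq:spod}, so
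Lemma~\ref{lem:tail} applies. With the trivial bound
$R(\bsz)\le K^\sharp(\bszero)$ it gives
$[2K(\bszero)R(\bsz)]^\lambda\le(2/n)\,Z_\lambda(Z_\lambda-1)$.
Theorem~\ref{thm:avg} and $1\le Z_\lambda^\flat\le Z_\lambda$ give
$S_d^\flat(\bsz)^\lambda\le(2/\varphi(n))\,Z_\lambda(Z_\lambda-1)$. It
remains to add the two bounds.
\end{proof}

For example, if $\alpha\ge2$ then $m=\lceil3\log_2(n)\rceil$ covers all
$\lambda\in(1/\alpha,2/3]$. By Lemmas~\ref{lem:POD} and~\ref{lem:SPOD}, the
cost is then $\calO(d\,n\log(n))$ for POD weights and
$\calO(\sigma^2d\,n\log(n)\log(\sigma\log(n)))$ for SPOD weights.

\section{Control of the deleted orders}\label{sec:guard}

Theorem~\ref{thm:trunc} says nothing when $\lambda$ is close to $1$. To cover
all $\lambda$ at once, we must make $R(\bsz)$ of order $K^\sharp(\bszero)/n$
without ever evaluating $K^\sharp$. In this section
\begin{equation}\label{eq:par}
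 \vartheta:=\frac{15}{16},\qquad
 q:=\big\lceil16\ln(4\sigma n^2)\big\rceil,\qquad
 D:=(q-1)\,\frac{\sigma(\sigma+1)}2 .
\end{equation}
If $|\bsnu|>D$, then some value in $\{1:\sigma\}$ occurs at least $q$ times
in $\bsnu$. In particular $\gamma_\setu^\sharp=0$ for $|\setu|<q$.

Write $e_m$ for the elementary symmetric polynomial of degree $m$. For
vectors $\bsx$ and $\bsxi$, let $\bsx\bsxi$ be their componentwise product,
and let $\bsx_{-\setv}$ be $\bsx$ with the components in $\setv$ removed.

\begin{lemma}\label{lem:sym}
Let $\bsx\in[0,\infty)^d$, $\bsxi\in[0,1]^d$, $\setv\subseteq\{1:d\}$ and
$m\ge q$. Then
\[
 \Big(\prod_{j\in\setv}\xi_j\Big)\,e_m\big((\bsx\bsxi)_{-\setv}\big)\,e_q(\bsx)
 \le e_m(\bsx_{-\setv})\,e_q(\bsx\bsxi).
\]
\end{lemma}

\begin{proof}
Both sides vanish if $m>d-|\setv|$, so let $m\le d-|\setv|$. By continuity we
may assume that all $x_j$ and $\xi_j$ are positive. For $0\le i<m$, the
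quotient $e_{i+1}/e_i$ is nondecreasing in each positive variable. Indeed,
its partial derivative is
$(\tilde e_i^{\,2}-\tilde e_{i-1}\tilde e_{i+1})/e_i^2$, where $\tilde e_i$
is formed from the other variables and $\tilde e_{-1}:=0$, and this is
nonnegative by Newton's inequalities \cite[Section~2.22]{HLP}. It follows
that the ratios
\[
 r_i:=e_i\big((\bsx\bsxi)_{-\setv}\big)\big/e_i(\bsx_{-\setv})
\]
satisfy $r_0\ge r_1\ge\cdots\ge r_m$. Separating the variables in $\setv$, we
obtain
\[
 e_q(\bsx\bsxi)=\sum_{\setw\subseteq\setv,\ |\setw|\le q}
 \Big(\prod_{j\in\setw}x_j\xi_j\Big)\,r_{q-|\setw|}\,e_{q-|\setw|}(\bsx_{-\setv})
 \ge\Big(\prod_{j\in\setv}\xi_j\Big)\,r_m\,e_q(\bsx).\qedhere
\]
\end{proof}

Let $\bsgamma_\mu:=(\gamma_{1,\mu},\ldots,\gamma_{d,\mu})$ and
$\calN:=\{\mu\in\{1:\sigma\}:e_q(\bsgamma_\mu)>0\}$, and define
\[
 Q(\bsxi):=\sum_{\mu\in\calN}\frac{e_q(\bsgamma_\mu\bsxi)}{e_q(\bsgamma_\mu)},
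 \qquad
 \chi(x):=\Big(\frac{\omega(x)}{\omega(0)}\Big)^2\in[0,1].
\]
The polynomial $Q$ does not involve the sequence $\{\Gamma_\ell\}$.
Nevertheless it dominates all the deleted orders.

\begin{lemma}\label{lem:dom}
For every $\bsx\in\mathbb R^d$,
\[
 K^\sharp(\bsx)^2\le K^\sharp(\bszero)^2\,Q\big(\chi(x_1),\ldots,\chi(x_d)\big).
\]
\end{lemma}

\begin{proof}
Put $\xi_j:=\chi(x_j)$. For $\bsnu\in\{0:\sigma\}^d$ with $|\bsnu|>D$, put
$w_\bsnu:=\Gamma_{|\bsnu|}\prod_{j\in\supp(\bsnu)}\omega(0)\gamma_{j,\nu_j}$.
Then $K^\sharp(\bszero)=\sum_\bsnu w_\bsnu$, and the Cauchy--Schwarz
inequality gives
\[
 K^\sharp(\bsx)^2\le K^\sharp(\bszero)\sum_{\bsnu}w_\bsnu\prod_{j\in\supp(\bsnu)}\xi_j .
\]
It is therefore enough to partition the $\bsnu$ into classes $\mathcal C$
such that
\begin{equation}\label{eq:class}
 \sum_{\bsnu\in\mathcal C}w_\bsnu\prod_{j\in\supp(\bsnu)}\xi_j
 \le Q(\bsxi)\sum_{\bsnu\in\mathcal C}w_\bsnu .
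\end{equation}

Given $\bsnu$, let $\mu$ be the smallest nonzero value that occurs at least
$q$ times, let $m$ be its multiplicity, and let
$\setv:=\{j:\nu_j\notin\{0,\mu\}\}$. A class consists of all $\bsnu$ with the
same $\mu$, $m$, $\setv$ and $(\nu_j)_{j\in\setv}$. These data determine the
multiplicity of every value. So the class contains every placement of $m$
copies of $\mu$ outside $\setv$, and both $|\bsnu|$ and $|\supp(\bsnu)|$ are
constant on it. Hence there is a number $C\ge0$ with
\[
 \sum_{\bsnu\in\mathcal C}w_\bsnu=C\,e_m\big((\bsgamma_\mu)_{-\setv}\big),\qquad
 \sum_{\bsnu\in\mathcal C}w_\bsnu\prod_{j\in\supp(\bsnu)}\xi_j
 =C\Big(\prod_{j\in\setv}\xi_j\Big)e_m\big((\bsgamma_\mu\bsxi)_{-\setv}\big).
\]
If $\mu\in\calN$, then \eqref{eq:class} follows from Lemma~\ref{lem:sym}. If
$\mu\notin\calN$, then $\bsgamma_\mu$ has fewer than $q$ nonzero entries and
both sums are zero.
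\end{proof}

Next we show that $\chi$ is bounded away from $1$ on average. We leave out
the indices $k=0$ and $k=n/2$, and write
$\bbZ_n^\circ:=\{k\in\bbZ_n:2k\not\equiv_n0\}$.

\begin{lemma}\label{lem:mean}
For each $k\in\bbZ_n^\circ$, at least one of the following holds:
\[
 \text{\textnormal{(i)}}\quad
 \frac1{\varphi(n)}\sum_{z\in\bbU_n}\chi(kz/n)\le\frac58,
 \qquad\qquad
 \text{\textnormal{(ii)}}\quad
 \max_{z\in\bbU_n}\chi(kz/n)\le\frac34 .
\]
\end{lemma}

\begin{proof}
The function
$a(x):=\omega(x)/\omega(0)=\sum_{h\ge1}h^{-\alpha}\cos(2\pi hx)/\zeta(\alpha)$
is a convex combination of cosines. Jensen's inequality and
$\cos^2\theta=(1+\cos2\theta)/2$ give
\begin{equation}\label{eq:double}
 \chi(x)\le\tfrac12\big(1+a(2x)\big).
\end{equation}
Let $m:=n/\gcd(2k,n)\ge2$. As $z$ runs through $\bbU_n$, the number $2kz/n$
modulo $1$ takes each value $r/m$, $r\in\bbU_m$, equally often. Let $\bar a$
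be the mean of $a$ over these values. For every integer $L\ge1$ we have
$\sum_{r=0}^{L-1}a(r/L)=L^{1-\alpha}$. M\"obius inversion then gives
\[
 \varphi(m)\,\bar a=\prod_{p^i\,\|\,m}p^{(i-1)(1-\alpha)}\big(p^{1-\alpha}-1\big),
\]
where the product runs over the prime factorization of $m$. Every factor lies
in $(-1,0)$. Thus $\bar a\le1/\varphi(m)$, and $\bar a<0$ if $m$ is a prime
power.

If $m\ne6$, then either $m\in\{2,3,4\}$ or $\varphi(m)\ge4$. In both cases
$\bar a\le1/4$, and \eqref{eq:double} yields (i). If $m=6$, then
$a(1/6)=a(5/6)=\bar a\le1/2$, and \eqref{eq:double} yields (ii).
\end{proof}

For $s=0,\ldots,d$ define
\[
 \Phi_s:=\sum_{k\in\bbZ_n^\circ}
 Q\big(\chi(kz_1/n),\ldots,\chi(kz_s/n),\vartheta,\ldots,\vartheta\big).
\]
Given $z_1,\ldots,z_{s-1}$, we call $z_s\in\bbU_n$ \emph{admissible} if
$\Phi_s\le\Phi_{s-1}$.

\begin{lemma}\label{lem:adm}
In every step at least $\varphi(n)/3$ candidates are admissible. The
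admissible sets for all $d$ steps can be found with
$\calO(d\,n\log(n)+d\,\sigma q\,n)$ operations and $\calO((d+n)\,\sigma q)$
storage.
\end{lemma}

\begin{proof}
Since $Q$ is affine in each variable,
\begin{equation}\label{eq:incr}
 \Phi_s-\Phi_{s-1}=\sum_{k\in\bbZ_n^\circ}F_s(k)\,\big(\chi(kz_s/n)-\vartheta\big),
\end{equation}
where, with $[t^{q-1}]$ denoting the coefficient of $t^{q-1}$,
\[
 F_s(k):=\sum_{\mu\in\calN}\frac{\gamma_{s,\mu}}{e_q(\bsgamma_\mu)}\;[t^{q-1}]
 \prod_{j<s}\big(1+\gamma_{j,\mu}\,\chi(kz_j/n)\,t\big)
 \prod_{j>s}\big(1+\gamma_{j,\mu}\,\vartheta\,t\big)\ge0 .
\]
Let $I$ be the set of $k\in\bbZ_n^\circ$ that satisfy (i) in
Lemma~\ref{lem:mean}, and let $F:=\sum_{k\in I}F_s(k)$. The remaining $k$
satisfy (ii), so their terms in \eqref{eq:incr} are nonpositive. An
inadmissible $z_s$ must therefore satisfy
$\sum_{k\in I}F_s(k)\chi(kz_s/n)>\vartheta F$, which is impossible if $F=0$.
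If $F>0$, the left side is nonnegative with mean at most $5F/8$. By Markov's
inequality, the proportion of inadmissible candidates is at most
$(5/8)/\vartheta=2/3$.

For the cost, we pre-compute the numbers $e_q(\bsgamma_\mu)$ and, for all $s$
and $\mu$, the products over $j>s$ modulo $t^q$. This takes
$\calO(d\,\sigma q)$ operations. For each $k$ and $\mu$ we maintain the
product over $j<s$ modulo $t^q$. Updating it and extracting the required
coefficient take $\calO(q)$ operations per step. One fast matrix-vector
product then gives \eqref{eq:incr} for all candidates.
\end{proof}

\begin{algorithm}\label{alg:lin}
Define $q$ and $D$ by \eqref{eq:par}. If $D\ge d\sigma$, run
Algorithm~\ref{alg:cbc}. Otherwise, for $s=1,\ldots,d$ in turn, let $z_s$ be
a minimizer of $T_{d,s}^\flat(z_1,\ldots,z_{s-1},\cdot\,)$ among the
admissible candidates.
\end{algorithm}

\begin{theorem}\label{thm:lin}
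The output of Algorithm~\ref{alg:lin} satisfies \eqref{eq:new} with $c=9$,
for the original weights and all $\lambda\in(1/\alpha,1]$.
\end{theorem}

\begin{proof}
If $D\ge d\sigma$, this follows from Theorem~\ref{thm:avg}. Otherwise
Lemma~\ref{lem:adm} allows us to apply that theorem to the weights
$\gamma_\setu^\flat$ with $\eta=1/3$. Since
$1\le Z_\lambda^\flat\le Z_\lambda$, we get
\begin{equation}\label{eq:flat}
 S_d^\flat(\bsz)^\lambda\le\frac6{\varphi(n)}\,Z_\lambda(Z_\lambda-1).
\end{equation}
All components are admissible and $Q$ is homogeneous of degree $q$, so
\[
 \Phi_d\le\Phi_0\le n\,\sigma\,\vartheta^q\le n\,\sigma\,e^{-q/16}\le\frac1{4n}.
\]
Lemma~\ref{lem:dom} and the Cauchy--Schwarz inequality now give
\[
 \sum_{k\in\bbZ_n^\circ}|K^\sharp(k\bsz/n)|
 \le K^\sharp(\bszero)\sqrt{n\,\Phi_d}\le\tfrac12K^\sharp(\bszero).
\]
Each index outside $\bbZ_n^\circ$ contributes at most $K^\sharp(\bszero)$.
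There is one such index if $n$ is odd. There are two if $n$ is even, and then
$\varphi(n)\le n/2$. In both cases
$R(\bsz)\le3K^\sharp(\bszero)/(2\varphi(n))$.

We apply Lemma~\ref{lem:tail} with $m=q$. Because $2^q\ge\varphi(n)$,
\begin{equation}\label{eq:R}
 R(\bsz)^\lambda\le\Big(\frac3{2\varphi(n)}\Big)^\lambda
 \varphi(n)^{-(1-\lambda)}(Z_\lambda-1)
 \le\frac{3}{2\varphi(n)}\,(Z_\lambda-1).
\end{equation}
Hence $[2K(\bszero)R(\bsz)]^\lambda\le(3/\varphi(n))\,Z_\lambda(Z_\lambda-1)$.
Adding \eqref{eq:flat} and using the first inequality of
Lemma~\ref{lem:tail} completes the proof.
\end{proof}

\section{Lattice rules for integration}\label{sec:int}

The squared worst case integration error of the lattice rule is
$J_d(\bsz):=\sum_{\bsh\ne\bszero,\ \bsh\cdot\bsz\equiv_n0}\rho(\bsh)$, see
\cite{DSWW06}. Let $J_{d,s}(z_1,\ldots,z_s)$ be the part of this sum in which
$s$ is the largest element of $\supp(\bsh)$.

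\begin{theorem}\label{thm:int}
Let $\sigma\le n$. Run Algorithm~\ref{alg:lin}, including its first branch,
with $J_{d,s}$ in place of $T_{d,s}$. This takes
$\calO(\sigma^3d\,n\log(n))$ operations, and the output satisfies
\[
 J_d(\bsz)^\lambda\le\frac{9}{2\varphi(n)}\,(Z_\lambda-1)
 \qquad\text{for all }\lambda\in(1/\alpha,1].
\]
\end{theorem}

\begin{proof}
The counting argument in Theorem~\ref{thm:avg}, which now needs only the
first inequality of Lemma~\ref{lem:A}, gives
$\sum_{z_s\in\bbU_n}(J_{d,s}^\flat)^\lambda
\le\sum_{\max\supp(\bsh)=s}\rho(\bsh)^\lambda$. By Lemma~\ref{lem:adm},
$J_d^\flat(\bsz)^\lambda\le3(Z_\lambda-1)/\varphi(n)$. Since
$\rho^\sharp(\bszero)=0$, we have
$J_d(\bsz)-J_d^\flat(\bsz)=\frac1n\sum_kK^\sharp(k\bsz/n)\le R(\bsz)$. The
bound \eqref{eq:R} used only admissibility, so it still holds, and $R=0$ in
the first branch. This proves the error bound.

For the cost, form $\bsy_s$ from the truncated sequence. Then
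\[
 J_{d,s}^\flat=\frac1n\sum_{k\in\bbZ_n}\omega(kz_s/n)\,(g_s\star\bsy_{s-1})_0,
 \qquad
 \bsy_s=\bsy_{s-1}+\omega_s(k)\,(g_s\star\bsy_{s-1}).
\]
The update takes $\calO(\sigma D)=\calO(\sigma^3\log(n))$ operations for each
$s$ and $k$. Lemma~\ref{lem:adm} accounts for the rest.
\end{proof}

For POD weights the term $d^2n$ in the usual cost thus disappears, at the
price of a factor $9/2$ inside the standard CBC bound \cite{DKS13}. The case
$\alpha=2$, with weights $\gamma_\setu/(2\pi^2)^{|\setu|}$, covers randomly
shifted lattice rules in the unanchored Sobolev space \cite{DKS13}.

\section{Conclusion}\label{sec:conc}

Our results for approximation combine into the following theorem.

\begin{theorem}\label{thm:cost}
Let $n\ge2$, $d\ge1$ and $\alpha>1$. Let the weights be POD weights, or SPOD
weights of degree $2\le\sigma\le n$, with arbitrary nonnegative parameters.
Algorithms~\ref{alg:cbc} and~\ref{alg:lin} can be carried out in
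\[
 \calO\big(d\,n\log(n)+d\,n\,X\big)
\]
operations, pre-computation included, with $X$ and the order of storage as in
the table. The values of $X$ from \cite{CKNS21} are shown for comparison.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
Weights & Construction & $X$ & Storage\\
\hline\hline
POD & Algorithm~\ref{alg:cbc}, as in \cite{CKNS21} & $d\log(d)$ & \\
 & Algorithm~\ref{alg:cbc}, Section~\ref{sec:POD} & $d$ & $d^2+d\,n$\\
 & Algorithm~\ref{alg:lin} & $\log(n)$ & $(d+n)\log(n)$\\
\hline
SPOD & Algorithm~\ref{alg:cbc}, as in \cite{CKNS21} & $d^2\sigma^2$ & \\
 & Algorithm~\ref{alg:cbc}, Section~\ref{sec:SPOD} & $d\,\sigma^2\log(d\sigma)$
 & $d^2\sigma^2n$\\
 & Algorithm~\ref{alg:lin} & $\sigma^3\log(n)\log(\sigma\log(n))$
 & $\sigma^4n\log^2(n)+\sigma^3d\log(n)$\\
\hline
\end{tabular}
\end{center}
The resulting generating vectors satisfy, simultaneously for all
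$\lambda\in(1/\alpha,1]$,
\[
 S_d(\bsz)\le\bigg[\frac{c}{\varphi(n)}
 \bigg(\sum_{\emptyset\ne\setu\subseteq\{1:d\}}\gamma_\setu^\lambda\,
 [2\zeta(\alpha\lambda)]^{|\setu|}\bigg)
 \bigg(\sum_{\setu\subseteq\{1:d\}}\gamma_\setu^\lambda\,
 [2\zeta(\alpha\lambda)]^{|\setu|}\bigg)\bigg]^{1/\lambda},
\]
with $c=2$ for Algorithm~\ref{alg:cbc} and $c=9$ for Algorithm~\ref{alg:lin}.
In particular they satisfy \eqref{eq:old2}, and also \eqref{eq:old1} when $n$
is prime.

Thus such a vector can be constructed in $\calO(d\,n\log(n))$ operations for
POD weights, and in $\calO(d\,n\log(n)\log\log(n))$ operations for SPOD
weights of fixed degree.
\end{theorem}

\begin{proof}
The bounds on $S_d(\bsz)$ are Theorems~\ref{thm:avg} and~\ref{thm:lin}. They
were compared with \eqref{eq:old1} and \eqref{eq:old2} at the end of
Section~\ref{sec:bound}. The costs for Algorithm~\ref{alg:cbc} are
Lemmas~\ref{lem:POD} and~\ref{lem:SPOD} with $D=d\sigma$ and $B=d$. For
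Algorithm~\ref{alg:lin}, apply the same lemmas with the degree
$\min(D,d\sigma)=\calO(\sigma^2\log(n))$, where $D$ is given by
\eqref{eq:par}, and with the largest permitted $B$. If $D<d\sigma$ we must
add the cost in Lemma~\ref{lem:adm}, which is absorbed because
$\sigma q\le2D$.
\end{proof}

By \eqref{eq:wce} with the best $M$, the worst case $L_2$ error is at most
$\sqrt2\,(c/\varphi(n))^{1/(4\lambda)}Z_\lambda^{1/(2\lambda)}$. The same
bound holds for the kernel interpolant. Every error estimate that rests on
\eqref{eq:old1} or \eqref{eq:old2}, such as those in \cite{KKKNS22},
therefore remains valid for the cheaper construction.

Algorithm~\ref{alg:lin} generally returns a different vector from
Algorithm~\ref{alg:cbc}, and we do not know whether the latter can be
reproduced at a cost linear in $d$. For SPOD weights it also remains open
whether the factor $\log\log(n)$ can be removed.

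Our results are operation counts in exact arithmetic. We have not studied
rounding errors or run numerical experiments, and the constants in
\eqref{eq:par} have not been optimized. For POD weights and $n=2^{20}$ they
give $q=466$, so Algorithm~\ref{alg:lin} departs from
Algorithm~\ref{alg:cbc} only from that dimension on. When bounds for
$\lambda\le2/3$ suffice, Theorem~\ref{thm:trunc} permits $m=60$ for the same
$n$, and it is then the natural version to implement.

\end{document}
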